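\documentclass{article}
\usepackage[sort]{natbib}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tP}{\widetilde{\Pi}}

\title{Preferential sampling and smoothness thresholds in Gaussian likelihood estimation and kriging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
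\maketitle

\begin{abstract}
We derive the infill limit distribution of the Gaussian maximum likelihood estimator for a Mat\'ern field with a nugget, when the sampling intensity depends on the field and this dependence is ignored. The microergodic parameter and the nugget are always estimated consistently. In the model of Diggle, Menezes and Su, however, the usual central limit theorem for the former holds if and only if the smoothness exceeds $d/4$, and we compute the bias in the remaining cases. The threshold is $d/6$ for the nugget and $d/2$ for the kriging of areal means. At the critical values $d/4$ and $d/2$ we remove the bias without modeling the sampling mechanism.
\end{abstract}

\section{Introduction}

Geostatistical data are noisy measurements of a random field at finitely many sites. They are routinely analyzed by maximizing a Gaussian likelihood and then kriging, and both steps treat the sites as fixed. Yet pollution monitors and boreholes tend to be placed where the field is high. \citet{DMS} called this \textit{preferential sampling}, showed by simulations and an application that neglecting it can mislead, and proposed to model the sites and the measurements jointly. Their approach has been developed by many authors, including \citet{PRD} and \citet{GSH}.

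The asymptotic theory for a bounded region has grown along a separate line. For the Mat\'ern family in dimension at most three, \citet{Zhang} showed that the variance and the range cannot be estimated consistently, although one combination of them, the \textit{microergodic parameter}, can. \citet{KS} obtained a central limit theorem for it with an estimated range in the absence of noise. With noise, \citet{CSY} treated the Ornstein--Uhlenbeck process, and \citet{TZB} treated Mat\'ern fields on a regular grid, with a fixed range and under a conjectured eigenvalue asymptotics. Posterior contraction rates are given by \citet{LSZ}, and recent likelihood theory includes \citet{SW} and \citet{QBL}. To our knowledge, none of these results lets the sites depend on the field.

In this paper the observations are
\[
Y_i=\mu_0+X(x_i)+\epsilon_i,
\]
where $X$ is a Mat\'ern field of smoothness $\nu$ on $[0,1]^d$ and the $\epsilon_i$ are independent errors. Given $X$, the sites $x_i$ form a Poisson process with intensity $n\exp\psi(x,X(x))$, and $n\to\infty$. The model of \citet{DMS} is the case $\psi(x,z)=a+\beta z$. Supposing that the analyst ignores $\psi$, we ask:
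\begin{enumerate}[noitemsep,label=(\alph*)]
\item \textit{When does the usual likelihood inference on the covariance remain valid?}
\item \textit{When does kriging remain valid?}
\end{enumerate}
The closest earlier work is the dissertation of \citet{Hsiao}, which examines the large sample behavior of the Mat\'ern maximum likelihood estimator under preferential sampling. As we understand it, its message is that the estimator is insensitive to the sampling mechanism. We know of no earlier limit theorem which determines the size of the effect, or the range of $\nu$ in which it is negligible.

Our starting point is a result from financial econometrics. Observation times that depend on a diffusion can bias its realized volatility \citep{Fukasawa}. \citet{Koike} found that, under general conditions, they do not bias the pre-averaging estimator used for noisy data. His argument has two steps. A local average contains so many observations that the durations may be replaced by their conditional means. These means may then be frozen at an earlier time, which makes them independent of the increments being averaged. He also showed that pre-averaging attains the parametric efficiency bound if the weight function is the double exponential density.

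We carry this idea over to space. Kriging is locally a pre-average whose weight function extends the double exponential density, and this lets us replace the sites by their conditional intensity for every $\nu$. Since there is no earlier time in space, we freeze the intensity by letting it depend on finitely many coordinates of the underlying white noise. Gaussian integration by parts gives the exact cost of doing so, and for rough fields the cost is not negligible.

For the model of \citet{DMS} with $\beta\neq0$, the answers are as follows, where $\gamma=d/(2\nu+d)$.
\begin{center}
\begin{tabular}{lccl}
\hline
Target & Random error & Bias & Usual limit law holds\\
\hline
Microergodic parameter & $n^{-\gamma/2}$ & $n^{\gamma-1}$ & if and only if $\nu>d/4$\\
Nugget & $n^{-1/2}$ & $n^{2\gamma-2}$ & if and only if $\nu>d/6$\\
Areal mean & $n^{-1/2}$ & $n^{\gamma-1}$ & if and only if $\nu>d/2$\\
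Value at a typical point & $n^{(\gamma-1)/2}$ & negligible & for every $\nu>0$\\
\hline
\end{tabular}
\end{center}
In the plane, two popular models sit exactly on a threshold: the exponential covariance ($\nu=1/2$) for question (a), and Whittle's covariance ($\nu=1$) for question (b). For both we give corrections that need no knowledge of $\psi$.

Section \ref{setting} defines the model and the estimator, and Section \ref{main} answers question (a). Section \ref{discussion} relates the answer to known one-dimensional phenomena. Question (b) and the corrections are the subject of Section \ref{kriging}. Section \ref{proofs} contains the proofs.

\subsection*{General notation}

An asterisk denotes transposition and $\one$ is a vector of ones. For operators, $\|\cdot\|$ and $\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms. We put $D=[0,1]^d$ and write $\|\cdot\|_l$ for the norm of $L^l(D)$. Integrals are over $D$ unless another domain is shown. The Fourier transform is $\hat u(\xi)=\int_{\mathbb R^d}e^{-\mathrm i\xi\cdot x}u(x)\dd x$.

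\section{The setting}\label{setting}

Let $d\in\{1,2,3\}$. We fix $\nu>0$, which is known, and set $s=\nu+d/2$ and $\gamma=d/(2s)\in(0,1)$. For $\alpha>0$ let $K_\alpha$ be the function with $\hat K_\alpha(\xi)=(\alpha^2+|\xi|^2)^{-s}$. Then $mK_\alpha$ is the Mat\'ern covariance with inverse range $\alpha$. If $\sigma^2$ is its variance, $m$ is a known multiple of $\sigma^2\alpha^{2\nu}$, so $m$ is the microergodic parameter.

Let $X$ be a continuous centered Gaussian field on $D$ with covariance $m_0K_{\alpha_0}$. Given a function $\psi$ on $D\times\mathbb R$, put
\[
p(x)=\exp\psi(x,X(x)).
\]
Conditionally on $X$, the sites $x_1,\dots,x_{M_n}$ are the atoms of a Poisson process $\Pi$ on $D$ with intensity $np$. We observe the sites and $Y=(Y_i)_{i\le M_n}$, where $Y_i=\mu_0+X(x_i)+\epsilon_i$. Given $(X,\Pi)$, the $\epsilon_i$ are independent $\mathbf N(0,\tau_0)$ variables. The constant $\tau_0>0$ is the nugget.

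We parametrize by $\rho=m/\tau$, and write $\theta=(\rho,\alpha)$, $\rho_0=m_0/\tau_0$, $\theta_0=(\rho_0,\alpha_0)$ and
\[
\Gamma_\theta=I+\big(\rho K_\alpha(x_i-x_l)\big)_{i,l\le M_n},\qquad H_\theta=I-\Gamma_\theta^{-1}.
\]
The estimator $(\hat\theta,\hat\mu,\hat\tau)$ is any measurable minimizer over $\Theta\times\mathcal M\times(0,\infty)$ of
\[
\log\det(\tau\Gamma_\theta)+\tau^{-1}Q(\theta,\mu),\qquad Q(\theta,\mu)=(Y-\mu\one)^*\Gamma_\theta^{-1}(Y-\mu\one).
\]
It would be the maximum likelihood estimator if the sites were independent of $X$. We set $\hat m=\hat\rho\hat\tau$ and $\hat H=H_{\hat\theta}$.

The limits are expressed through the weight function $g$ on $\mathbb R^d$ defined by
\begin{equation}\label{weight}
\hat g(\xi)=\frac1{1+|\xi|^{2s}}.
\end{equation}
It is bounded, continuous and square integrable. Both $g(0)$ and
\[
\Phi:=\int_{\mathbb R^d}g(y)^3\dd y=(2\pi)^{-2d}\int_{\mathbb R^{2d}}\hat g(\xi)\hat g(\xi')\hat g(\xi+\xi')\dd\xi\dd\xi'
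\]
are strictly positive.

\section{Main result}\label{main}

\subsection{Conditions}

\begin{enumerate}[label={\normalfont[A\arabic*]}]
\item\label{A1} The function $\psi(x,z)$ and its derivatives $\psi_z$, $\psi_{zz}$ are continuous on $D\times\mathbb R$.
\item\label{A2} $\mathcal M$ is a compact interval, $\Theta=[\rho_-,\rho_+]\times[\alpha_-,\alpha_+]\subset(0,\infty)^2$, and $\rho_-<\rho_0<\rho_+$.
\end{enumerate}

\begin{rmk}
The dependence of $\psi$ on $x$ allows covariates in the design. In \ref{A2} the intervals for $\alpha$ and $\mu$ may be single points and need not contain the true values. Hence the range and the mean may be either estimated or fixed arbitrarily.
\end{rmk}

\subsection{Result}

We write $Z_n\to^{d_s}Z$ for stable convergence with respect to $X$. This means that $E[Vf(Z_n)]\to E[Vf(Z)]$ for all bounded $\sigma(X)$-measurable $V$ and all bounded continuous $f$. Throughout, $\zeta_1,\zeta_2$ are independent standard normal variables, independent of $X$. Put $\psi_1(x)=\psi_z(x,X(x))$, $\psi_2(x)=\psi_{zz}(x,X(x))$ and
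\[
\Lambda=g(0)\rho_0^\gamma\int p^\gamma\dd x,\qquad
\fb=\tau_0\rho_0^{2\gamma}\int p^{2\gamma-1}\left\{g(0)^2\psi_2-\Phi\psi_1^2\right\}\dd x.
\]

\begin{theorem}\label{mainthm}
Under \ref{A1}--\ref{A2} we have $n^{-\gamma}\tr\hat H^2\to^p(1-\gamma)\Lambda$ and, jointly,
\begin{align*}
n^{\frac\gamma2\wedge(1-\gamma)}\left(\frac{\hat m}{m_0}-1\right)&\to^{d_s}1_{\{\nu\ge d/4\}}\sqrt{\frac2{(1-\gamma)\Lambda}}\,\zeta_1+1_{\{\nu\le d/4\}}\frac{2\fb}\Lambda,\\
n^{\frac12\wedge(2-2\gamma)}\left(\frac{\hat\tau}{\tau_0}-1\right)&\to^{d_s}1_{\{\nu\ge d/6\}}\sqrt{\frac2{\int p\,\dd x}}\,\zeta_2-1_{\{\nu\le d/6\}}\frac{\fb}{\int p\,\dd x}.
\end{align*}
\end{theorem}

\begin{rmk}[Studentization]
The usual Wald statistic for $m$ is $\mathcal W_n=(\tr\hat H^2/2)^{1/2}(\hat m/m_0-1)$. If $\nu>d/4$, it is asymptotically standard normal whatever $\psi$ is. The design then enters the limit only through its realized intensity, and the usual standard error accounts for this automatically.
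\end{rmk}

\begin{example}[Log-Gaussian Cox sampling]
Let $\psi(x,z)=a+\beta z$ with $\beta\neq0$. Then
\[
\fb=-\beta^2\tau_0\rho_0^{2\gamma}\Phi\int p^{2\gamma-1}\dd x<0
\]
almost surely. So the bias lowers $\hat m$ and raises $\hat\tau$, whichever sign $\beta$ has. If $\nu=d/4$, then $\mathcal W_n\to^{d_s}\zeta_1+\fb\sqrt{2/(3\Lambda)}$, and two-sided Wald intervals cover less often than they claim. If $\nu<d/4$, then $\mathcal W_n\to^p-\infty$, their coverage tends to zero, and the exact rate of $\hat m$ is $n^{-2\nu/(2\nu+d)}$. The exponential covariance belongs to the first case when $d=2$ and to the second when $d=3$.
\end{example}

\section{Discussion about the threshold}\label{discussion}

\subsection{Connection with pre-averaging}

Lemmas \ref{local} and \ref{sites} below make precise the statement that kriging at $x$ gives $Y_i$ a weight close to
\[
\frac{\lambda^d}{np(x)}\,g\big(\lambda(x_i-x)\big),\qquad\lambda=\{n\rho p(x)\}^{1/(2s)}.
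\]
For designs independent of the field this is the equivalent kernel of \citet{Silverman} and \citet{KN}. If $d=1$ and $\nu=1/2$, then $g(y)=e^{-|y|}/2$ is the optimal weight function of \citet{Koike}. If moreover $p\equiv1$, the asymptotic variance of $\hat m$ is $8m_0^{3/2}\tau_0^{1/2}$, the bound which that weight attains. Since $1/2>1/4$, the absence of bias for diffusions agrees with Theorem \ref{mainthm}.

The orders of magnitude can be anticipated as follows. There are about $\lambda^d$ averaging windows, so the score fluctuates on the scale $\lambda^{d/2}$. Inside a window the intensity varies with the field by a relative amount $\lambda^{-\nu}$. The first order effect is an odd function of the field and averages out. The second order effects add up to $\lambda^{d-2\nu}$, which is negligible against $\lambda^{d/2}$ exactly when $\nu>d/4$.

\subsection{Connection with weighted quadratic variations}

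Weighted quadratic variations of a fractional Brownian motion change their behavior at the Hurst index $1/4$; see \citet{Nourdin}, \citet{NR} and \citet{NNT}. We borrow from these papers the device of splitting a quadratic form with random coefficients into a double Skorokhod integral and correction terms. In our problem the coefficients come from inverting a matrix that involves all the sites. This produces the constant $\Phi$, which is the entire bias when $\psi$ is linear.

\section{Kriging and related topics}\label{kriging}

\subsection{Kriging}

For working values $\theta$ and $\mu$, put $\mathbf k(x)=(\rho K_\alpha(x-x_i))_{i\le M_n}$. The error of the kriging predictor of $\mu_0+X(x)$ is
\[
\mathcal E_{\theta,\mu}(x)=\mu+\mathbf k(x)^*\Gamma_\theta^{-1}(Y-\mu\one)-\mu_0-X(x).
\]
At the true parameters, the nominal kriging variance is $\sigma_n^2(x)=m_0K_{\alpha_0}(0)-\tau_0\mathbf k(x)^*\Gamma_{\theta_0}^{-1}\mathbf k(x)$.

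\begin{theorem}\label{krigthm}
Assume \ref{A1}.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item For any fixed $\theta\in(0,\infty)^2$, $\mu\in\mathbb R$ and real $w\in L^2(D)$,
\[
n^{\frac12\wedge(1-\gamma)}\int w\,\mathcal E_{\theta,\mu}\dd x\to^{d_s}1_{\{\nu\ge d/2\}}\left(\tau_0\int\frac{w^2}p\dd x\right)^{1/2}\zeta_1+1_{\{\nu\le d/2\}}\frac{m_0g(0)}{\rho^{1-\gamma}}\int\frac{w\psi_1}{p^{1-\gamma}}\dd x.
\]
\item If $\mathbf x$ is uniform on $D$ and independent of $(X,\Pi,Y)$, then $\mathcal E_{\theta_0,\mu_0}(\mathbf x)/\sigma_n(\mathbf x)$ converges in law to $\mathbf N(0,1)$, for every $\nu>0$.
\end{enumerate}
\end{theorem}

At the true parameters, the bias in (a) is asymptotically $\int w\psi_1\sigma_n^2\dd x$. A bias of order $\sigma_n^2$ cannot be seen at one point, where the error has order $\sigma_n$. Integration reduces the random error but not the bias. Thus pointwise prediction intervals can be correct while the interval for a regional mean is not.

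\subsection{Bias removal without a model for the design}

The biases depend on the working value of $\rho$ through a known power. They can therefore be removed by the generalized jackknife of \citet{SGO}. For $\hat m$ we use an infinitesimal version, which involves a statistic of the information matrix type \citep{White}. With $\hat Y=Y-\hat\mu\one$, define
\[
\mathcal T_n=\hat\tau^{-1}\hat Y^*(2\hat H^2-\hat H)(I-\hat H)\hat Y-\tr(2\hat H^2-\hat H),\qquad
\tilde m=\hat m\exp\left\{-\frac{\mathcal T_n}{(1-\gamma)\tr\hat H^2}\right\}.
\]

\begin{prop}\label{correction}
Assume \ref{A1}--\ref{A2}.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $\nu\ge d/4$, then $(\tr\hat H^2/2)^{1/2}(\tilde m/m_0-1)$ converges in law to $\mathbf N\big(0,1+\frac{\gamma(2-\gamma)}{3(1-\gamma)^2}\big)$.
\item Let $\nu\ge d/2$, and let $\mu$, $w$ be as in Theorem \ref{krigthm}(a). If $\theta_i=(\rho_i,\alpha)$ and $c_i$, $i=1,2$, satisfy $c_1+c_2=1$ and $c_1\rho_1^{\gamma-1}+c_2\rho_2^{\gamma-1}=0$, then
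\[
\sqrt n\int w\,(c_1\mathcal E_{\theta_1,\mu}+c_2\mathcal E_{\theta_2,\mu})\dd x\to^{d_s}\left(\tau_0\int\frac{w^2}p\dd x\right)^{1/2}\zeta_1.
\]
\end{enumerate}
\end{prop}

At $\nu=d/4$ the first correction multiplies the variance by $11/3$. The second leaves the variance unchanged.

\begin{rmk}
Below the critical values the corrections remove the leading bias, but we do not obtain their limit laws. We also do not treat an estimated $\nu$, or kriging with estimated parameters.
\end{rmk}

\section{Proofs}\label{proofs}

\subsection{Preliminaries}

\subsubsection{Reductions and notation}

Replacing $Y_i$, $X$ and $\psi(x,z)$ by $(Y_i-\mu_0)/\sqrt{\tau_0}$, $X/\sqrt{\tau_0}$ and $\psi(x,\sqrt{\tau_0}z)$, we may assume that $\mu_0=0$ and $\tau_0=1$.

Next we localize. The sites can be realized as the abscissae of those points of a unit rate Poisson process on $D\times\mathbb R_+$ that lie below the graph of $np$, each point carrying its own error. Multiplying $\psi$ by a function of $z$ in $C_c^\infty(\mathbb R)$ that equals 1 on $[-K,K]$ changes nothing on the event $\{\|X\|_\infty<K\}$. So we may assume that $\psi,\psi_z,\psi_{zz}$ are bounded and uniformly continuous. Then $p$ lies in $\mathcal V=\{v\in C(D):c^{-1}<v<c\}$ for a constant $c$.

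Set
\[
N=n^\gamma,\qquad\eta=N/n,\qquad q=N\eta=n\eta^2,\qquad r=\sqrt N+q.
\]
Note that $1+\sqrt q=o(r)$ and $r=o(N)$.

Let $\mathcal H$ be the complex space $L^2(\mathbb R^d)$, with its usual norm and the \emph{bilinear} form $\ip uv=\int_{\mathbb R^d}uv$. The symbol $u\otimes v$ also denotes the operator $\ip v\cdot u$. Put $f_\theta=\rho\hat K_\alpha$ and let $T$ be the Fourier multiplier with symbol $\sqrt{f_{\theta_0}}$. Then $Tu(x)=\ip{t_x}u$ for a real $t_x\in\mathcal H$ depending continuously on $x$. We may suppose that $X(x)=W(t_x)$ for a white noise $W$. For $w\in L^2(D)$ put $t(w)=\int w(x)t_x\dd x$. We fix $\chi\in C_c^\infty((-\pi,\pi)^d)$ equal to 1 near $D$, and put $u_\chi=T^{-1}\chi$.

Let $J$ be the multiplier with symbol $f_{\theta_0}/f_\theta$ and let $j=\rho_0/\rho$. We usually suppress $\theta$, and we write $\partial=\rho\,\partial/\partial\rho$, so that $\partial J=-J$ and $\partial j=-j$. In all estimates, $\Theta$ is enlarged to a non-degenerate rectangle containing $\theta_0$ and the working values in use. We choose a bounded complex neighborhood $U$ of $\Theta$, of product form, on which $J$ is holomorphic and
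\[
|f_{\theta_0}/f_\theta|\lesssim1,\qquad\operatorname{Re}(f_{\theta_0}/f_\theta)\gtrsim1,\qquad|f_{\theta_0}/f_\theta-j|\lesssim(1+|\xi|^2)^{-1}.
\]
Here and below, $\lesssim$ hides a non-random constant that does not depend on $n$, $\theta\in U$, $v\in\mathcal V$ or the points involved.

Complex parameters serve only to obtain uniformity. For random holomorphic functions $F_n$ on $U$, we write $F_n=\bO(a_n)$ if $\int_U|F_n|=O_p(a_n)$. By Fubini's theorem this follows from a bound on a (conditional) moment of $F_n(\theta)$ that is uniform in $\theta$. By the mean value property and Cauchy's estimates, $F_n$ and each of its derivatives are then $O_p(a_n)$ uniformly on $\Theta$. We write $F_n=\bo(a_n)$ if, in addition, $F_n(\theta)=o_p(a_n)$ for each $\theta\in\Theta$. In that case $F_n/a_n$ is tight in every $C^l(\Theta)$ by the Arzel\`a--Ascoli theorem, with 0 as its only limit point. Hence \emph{$F_n$ and each of its derivatives are $o_p(a_n)$ uniformly on $\Theta$.}

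For a finite positive measure $\pi$ on $D$, define
\[
B_\pi=\int t_x\otimes t_x\,\pi(\dd x),\qquad R_\pi=(J+B_\pi)^{-1},\qquad G_\pi=R_\pi B_\pi,
\]
\[
A_\pi=JG_\pi=B_\pi-B_\pi R_\pi B_\pi=J-JR_\pi J.
\]
A function $v$ in the subscript stands for the measure $nv(x)\dd x$; in $B_v$ it may change sign. The operators $J,B_\pi,R_\pi,A_\pi$ are symmetric, $\|R_\pi\|\lesssim1$, and
\begin{equation}\label{algebra}
\partial R_\pi=R_\pi JR_\pi,\qquad\partial G_\pi=G_\pi-G_\pi^2,\qquad G_\pi(\theta)=\{I+R_\pi(I-J)\}G_\pi(\theta_0).
\end{equation}
Since $0\le G_\pi(\theta_0)\le I$, the last identity gives
\begin{equation}\label{Gbound}
\|G_\pi\|\lesssim1,\qquad|\tr G_\pi|+\|G_\pi\|_\HS^2\lesssim\tr G_\pi(\theta_0).
\end{equation}

Finally, put $\|u\|_\pm=\|(I+B_1)^{\pm1/2}u\|$, so that $\|u\|_+^2=\|u\|^2+n\|Tu\|_2^2$. These two norms are dual to each other, and
\begin{equation}\label{dual}
\|u\|_-\le\|u\|\le\|u\|_+,\qquad\sqrt n\|t(w)\|_-\le\|w\|_2,\qquad\|B_wu\|_-\le\sqrt n\|wTu\|_2\le\|w\|_\infty\|u\|_+.
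\end{equation}
We denote by $\tn V$ the norm of an operator $V$ from $\|\cdot\|_-$ to $\|\cdot\|_+$. It is invariant under transposition.

\subsubsection{Deterministic estimates}

\begin{lem}\label{basic}
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item $\|t_x\|_-^2\lesssim\eta$ for $x\in D$.
\item $R_v$ and each of its Fr\'echet derivatives in $v\in\mathcal V$ are $\lesssim1$ in the norm $\tn\cdot$.
\item If $\tn V\le1$, then $\|Vt_x\|^2\lesssim\eta$ for $x\in D$, and $n\int|\ip u{Vt_x}|^2\dd x\le\|u\|_-^2$ for $u\in\mathcal H$.
\item $A_v$, $G_v$ and each of their derivatives in $v$ are $\lesssim1$ in $\|\cdot\|$ and $\lesssim\sqrt N$ in $\|\cdot\|_\HS$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The cube has an extension operator that is bounded both from $L^2(D)$ to $L^2(\mathbb R^d)$ and from $H^s(D)$ to $H^s(\mathbb R^d)$, by Chapter VI of \citet{Stein} and interpolation. If $F$ is the extension of $Tu|_D$, the Schwarz inequality gives
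\[
|Tu(x)|^2\lesssim\int_{\mathbb R^d}\frac{\dd\xi}{|\xi|^{2s}+n}\int_{\mathbb R^d}(|\xi|^{2s}+n)|\hat F|^2\dd\xi\lesssim\eta\|u\|_+^2.
\]
(b) We have $\operatorname{Re}\ip{\bar u}{(J+B_v)u}\gtrsim\|u\|_+^2$, so $\tn{R_v}\lesssim1$. The derivative in the direction $w$ is $-R_vB_wR_v$. Now use \eqref{dual} and induction.

(c) The first bound follows from (a). The integral is at most $\|V^*u\|_+^2$.

(d) By (a) and (b), $\tr G_v(\theta_0)=n\int v\ip{t_x}{R_vt_x}\dd x\lesssim N$, so \eqref{Gbound} bounds $G_v$ and $A_v$. Each derivative of $A_v=JG_v$ in unit directions is a finite sum of terms $JVB_wV'J$ with $\tn V,\tn{V'},\|w\|_\infty\lesssim1$. By \eqref{dual}, such a term has bounded norm, and its squared Hilbert--Schmidt norm is $\lesssim n\int\|V'^*t_x\|^2\dd x\lesssim N$.
\end{proof}

Put $C_v(x,y)=\ip{t_x}{R_vt_y}$ and $\mathcal C_vw=n\int C_v(\cdot,y)w(y)\dd y$. The lemma and \eqref{dual} give
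\begin{equation}\label{kernel}
|C_v(x,y)|\lesssim\eta,\qquad n\int|C_v(x,y)|^2\dd y\lesssim\eta,\qquad\|\mathcal C_vw\|_2\lesssim\|w\|_2,\qquad\|\mathcal C_vw\|_\infty\lesssim\sqrt N\|w\|_2.
\end{equation}

The next lemma controls the effect of a wrong range. It is the only place where $d\le3$ is used.

\begin{lem}\label{range}
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item For each $K$, we have $\tr[(J-j)G_\pi]=o(\sqrt N)$ uniformly over $\theta\in U$ and all $\pi$ with $\tr G_\pi(\theta_0)\le KN$.
\item There are $u_l\in\mathcal H$, depending only on $\theta$, with $\sum_{l\in\mathbb Z^d}\|u_l\|\lesssim1$ and $(J-j)t_x=\sum_le^{\mathrm il\cdot x}u_l$ for $x\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $L$ be the multiplier with symbol $(1+|\xi|^2)^{-1}$, and let $P_D$ be the projection onto the closed span of $\{t_x:x\in D\}$. The bounded operator $T\chi T^{-1}$ fixes these vectors, so $LP_D=LT\chi T^{-1}P_D$. In the Fourier variables, the kernel of $LT\chi T^{-1}$ is $\lesssim(1+|\xi|^2)^{-1}(1+|\xi-\xi'|)^s|\hat\chi(\xi-\xi')|$, which is square integrable. Hence $LP_D$ and $P_DL$ are Hilbert--Schmidt.

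As $G_\pi=G_\pi P_D$, the trace equals $\tr[P_DL\cdot L^{-1}(J-j)G_\pi]$, and $\|L^{-1}(J-j)\|\lesssim1$. Split $P_DL$ into an operator of finite rank and one of Hilbert--Schmidt norm at most $\varepsilon$. By \eqref{Gbound} the trace is $\lesssim c_\varepsilon+\varepsilon\sqrt{KN}$ for a constant $c_\varepsilon$.

(b) The $\mathcal H$-valued function $\chi(x)(J-j)t_x$ has two bounded derivatives. So its Fourier coefficients on $(-\pi,\pi)^d$ satisfy $\sum(1+|l|^2)^2\|u_l\|^2\lesssim1$, and the Schwarz inequality applies.
\end{proof}

Part (b) and Lemma \ref{basic} show that
\begin{equation}\label{diag}
n\int|\ip{Jt_x}{Vt_x}|^2\dd x\lesssim1+q\qquad\text{if }\tn V\le1.
\end{equation}
We now identify the pre-averaging weight.

\begin{lem}\label{local}
Fix $\theta\in\Theta$ and $v\in\mathcal V$.
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item Let $x$ be an interior point of $D$ and $\lambda=\{n\rho v(x)\}^{1/(2s)}$. Then
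\[
F_n(y):=C_v(x,y)-\frac{\lambda^d}{nv(x)}g(\lambda(y-x))
\]
satisfies $\|F_n\|_\infty=o(\eta)$ and $n\|F_n\|_2^2=o(\eta)$. In particular, $C_v(x,x)/\eta\to g(0)\rho^\gamma v(x)^{\gamma-1}$.
\item If $w_n\to w$ in $L^2(D)$, then $\mathcal C_vw_n\to w/v$ in $L^2(D)$ and $\sqrt n\|R_vt(w_n)\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $c=v(x)$ and $u=(J+ncT^2)^{-1}t_x$. Then $Tu=k(\cdot-x)$, where $\hat k=(1/f_\theta+nc)^{-1}$. We have
\[
nc\,\hat k(\lambda\xi)=\{1+(\alpha^2/\lambda^2+|\xi|^2)^s\}^{-1}\to\hat g(\xi)
\]
in $L^1(\mathbb R^d)$ and in $L^2(\mathbb R^d)$. So the assertion holds with $Tu$ in place of $C_v(x,\cdot)=TR_vt_x$. By Lemma \ref{basic}(a) it remains to show that $\|u-R_vt_x\|_+=o(\sqrt\eta)$. By Lemma \ref{basic}(b) this follows if
\[
(J+B_v)u-t_x=B_{v-c}u-ncT(1_{\mathbb R^d\setminus D}Tu)
\]
is $o(\sqrt\eta)$ in $\|\cdot\|_-$.

The measures $n\eta^{-1}k(y)^2\dd y$ have bounded mass and concentrate at 0, and $v$ is continuous. Hence $\|B_{v-c}u\|_-^2\le n\|(v-c)Tu\|_2^2=o(\eta)$. For the second term, the derivatives of $1/f_\theta$ of order $l$ are $\lesssim(1+|\xi|)^{-l}/f_\theta$. By the chain rule, those of $\hat k$ of order $l\ge1$ are $\lesssim n^{-2}(1+|\xi|)^{2s-l}$. For $l>2s+d/2$, Plancherel's theorem gives $\int_{\mathbb R^d}|y|^{2l}k(y)^2\dd y\lesssim n^{-4}$. As $x$ is interior, the second term has norm $O(1/n)=o(\sqrt\eta)$.

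(b) The two linear maps are bounded uniformly in $n$. It therefore suffices to take $w_n=w=vTu|_D$ with $u\in\mathcal H$, since such functions are dense. Then $nR_vt(w)=u-R_vJu$ is bounded, and $\|\mathcal C_vw-w/v\|_2=\|TR_vJu\|_2\lesssim n^{-1/2}\|u\|$.
\end{proof}

\subsubsection{Asymptotic behavior of the sites}

Put $\tP=\Pi-np\,\dd x$ and $\Delta=B_\Pi-B_p$. Let $\ell_n$ be the norm of $\Delta$ from $\|\cdot\|_+$ to $\|\cdot\|_-$; it does not depend on $\theta$. Let $h$ be the linear functional on polynomials without constant term given by $h(x^l)=\prod_{i=1}^{l-1}(1-\gamma/i)$. Define $\Lambda(v)$ as $\Lambda$, with $v$ in place of $p$.

\begin{lem}\label{sites}
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item $\ell_n\to^p0$ and $\sup_{\theta\in U}\tn{R_\Pi-R_p}\to^p0$.
\item For any polynomial $\varphi$ with $\varphi(0)=0$ and any $v\in\mathcal V$, uniformly on $\Theta$,
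\[
N^{-1}\tr\varphi(G_v)\to j^{-\gamma}\Lambda(v)h(\varphi),\qquad N^{-1}\tr\varphi(G_\Pi)\to^pj^{-\gamma}\Lambda h(\varphi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use the inequality of \citet{Rudelson}: for vectors $y_1,\dots,y_M$ in a real Hilbert space and independent symmetric signs $\sigma_i$,
\[
E\Big\|\sum\sigma_iy_i\otimes y_i\Big\|\lesssim\sqrt{\log(2+M)}\,\max\|y_i\|\,\Big\|\sum y_i\otimes y_i\Big\|^{1/2}.
\]
With $y_x=(I+B_1)^{-1/2}t_x$ we have $\ell_n=\|\int y_x\otimes y_x\dd\tP\|$, $\|y_x\|^2\lesssim\eta$ and $\|n\int p\,y_x\otimes y_x\dd x\|\lesssim1$. Condition on $X$ and take an independent copy $\Pi'$ of $\Pi$. Given $\Pi+\Pi'$, the atoms of $\Pi-\Pi'$ carry independent symmetric signs. So the Jensen and Schwarz inequalities show that the finite quantity $\bar\ell=E[\ell_n|X]$ satisfies $\bar\ell\lesssim\sqrt{\eta\log n}\,(1+\bar\ell)^{1/2}$. Hence $\ell_n\to^p0$. The second claim follows from Lemma \ref{basic}(b) and a Neumann series.

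(b) For $\theta\in\Theta$, Lemma \ref{local}(a) and dominated convergence give
\[
N^{-1}\tr G_v=\eta^{-1}\int v(x)C_v(x,x)\dd x\to j^{-\gamma}\Lambda(v).
\]
Moreover,
\[
\tr G_\Pi-\tr G_p=\int\ip{t_x}{(R_\Pi-R_p)t_x}\dd\Pi+\int C_p(x,x)\dd\tP=o_p(M_n\eta)+O_p(\sqrt n\eta)=o_p(N).
\]
With \eqref{Gbound} this yields $\tr G_\Pi=Nj^{-\gamma}\Lambda+\bo(N)$, and likewise for $G_v$. We may therefore differentiate these relations repeatedly. By \eqref{algebra}, $\tr G^{l+1}=(1-l^{-1}\partial)\tr G^l$, and $\partial j^{-\gamma}=\gamma j^{-\gamma}$.
\end{proof}

\subsection{Expansion of the quadratic form in $X$}

\subsubsection{Outline}

A finite complex measure $\sigma$ on $D$ is determined by $u=\int t_x\sigma(\dd x)$, and one on $D^2$ is determined by $V=\iint t_x\otimes t_y\,\sigma(\dd x,\dd y)$. For such $u$ and $V$, possibly random, we define pathwise
\[
W\{u\}=\int X\dd\sigma,\qquad Z(V)=\iint\{X(x)X(y)-\ip{t_x}{t_y}\}\sigma(\dd x,\dd y).
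\]
The part of $Q$ that is quadratic in $X$ is $\tr A_\Pi+Z(A_\Pi)$; see \eqref{link} below. The variable $Z(A_\Pi)$ would be centered if $\Pi$ were independent of $X$. The first step replaces the sites by their conditional intensity.

\begin{prop}\label{step1}
$Z(A_\Pi)=Z(A_p)+\bo(r)$.
\end{prop}

The second step extracts the bias. Let $\nabla$ and $\delta$ be the Malliavin derivative and the Skorokhod integral with respect to $W$.

\begin{prop}\label{step2}
$Z(A_p)=\delta^2(A_p)+qj^{2-2\gamma}\fb+\bo(r)$, and $\delta^2(A_p)=\bO(\sqrt N)$.
\end{prop}

The map $\theta\mapsto\delta^2(A_p)$ is holomorphic with values in $L^2(P)$, and we use its version with holomorphic paths. Lemma \ref{freeze} will show that the intensity can be frozen in this term.

\subsubsection{Gaussian calculus}

Fix a real orthonormal basis $(\phi_i)$ of $\mathcal H$. Let $\mathcal F_k=\sigma(W(\phi_1),\dots,W(\phi_k))$, and let $P_k$ be the projection onto $\{\phi_1,\dots,\phi_k\}^\perp$. Put
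\[
X_k=E[X|\mathcal F_k]=\sum_{i\le k}W(\phi_i)T\phi_i,\qquad p_k(x)=\exp\psi(x,X_k(x)).
\]
By martingale convergence, $\|X_k-X\|_\infty\to0$ almost surely and in every $L^a(P)$.

We denote the Malliavin--Sobolev norms by $\|\cdot\|_{l,a}$. Meyer's inequality states that $\|\delta^l(F)\|_{L^a(P)}\lesssim\|F\|_{l,a}$ for $1<a<\infty$ \citep[Proposition 1.5.7]{Nualart}.

Call a family of maps $F$ from $C(D)$ to a Hilbert space \emph{regular} if $F,F',F''$ are bounded and uniformly continuous, uniformly over the family. Let $X',X''$ be independent copies of $X$, and let $E'$ integrate over them. Then $\nabla_uF(X)=F'(X)[Tu]$ and
\begin{equation}\label{copies}
\|\nabla F(X)\|^2=E'\|F'(X)[X']\|^2,\qquad\|\nabla^2F(X)\|^2=E'\|F''(X)[X',X'']\|^2,
\end{equation}
\begin{equation}\label{regular}
\sup_F\|F(X)\|_{2,a}<\infty,\qquad\lim_k\sup_F\|F(X)-F(X_k)\|_{2,a}=0.
\end{equation}
Indeed, the identities are elementary for $X_k$. In the same way,
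\[
\|\nabla^2\{F(X_k)-F(X_l)\}\|^2=E'\|F''(X_k)[X_k',X_k'']-F''(X_l)[X_l',X_l'']\|^2,
\]
and similarly for $\nabla$. So $F(X_k)$ is a Cauchy sequence in $\|\cdot\|_{2,a}$, uniformly in $F$. The same argument applies with one derivative instead of two.

From now on $R,A,C,\mathcal C$ without a subscript refer to $v=p$. Put
\[
a_x=JRt_x=t_x-B_pRt_x,\qquad e(x)=W\{a_x\},\qquad\tilde C(x,y)=\ip{t_x}{a_y},\qquad\tilde c(x)=\tilde C(x,x),
\]
and $\dot p=p\psi_1$. By Lemma \ref{basic} and the chain rule, $N^{-1/2}A$ (in the Hilbert--Schmidt norm), $\eta^{-1/2}a_x$ and $\eta^{-1}C(x,y)$ form regular families of functions of $X$. Also,
\begin{equation}\label{grad}
\nabla_uA=n\int\dot p(x)\ip{t_x}u\,a_x\otimes a_x\dd x,\qquad\nabla_ua_x=-n\int\dot p(y)\ip{t_y}uC(x,y)a_y\dd y.
\end{equation}

\begin{lem}\label{ibp}
Put $\kappa=\mathcal C(\dot p\tilde c)$. Then $e(x)=\delta(a_x)-\kappa(x)$ and $Z(A)=\delta^2(A)+2\delta(\dv A)+\dv^2A$, where $\dv A=nJRt(\dot p\tilde c)$ and
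\begin{equation}\label{divdiv}
\dv^2A=n\int p(\psi_2+\psi_1^2)\tilde c^2\dd x-n\int\dot p\tilde c\,\mathcal C(\dot p\tilde c)\dd x-n^2\iint\dot p(x)\dot p(y)C(x,y)\tilde C(x,y)\tilde C(y,x)\dd x\dd y.
\end{equation}
Moreover,
\begin{equation}\label{moments}
n\|\kappa\|_2^2\lesssim1+q,\qquad nE\|e\|_2^2\lesssim N,\qquad nE\|e\|_4^4\lesssim\eta r^2.
\end{equation}
\end{lem}

\begin{proof}
For a scalar $F$ with $\|F\|_{2,2}<\infty$ we have $FX(x)=\delta(Ft_x)+\nabla_{t_x}F$. Applying this twice gives
\[
F\{X(x)X(y)-\ip{t_x}{t_y}\}=\delta^2(Ft_x\otimes t_y)+\delta(t_y\nabla_{t_x}F+t_x\nabla_{t_y}F)+\nabla_{t_x}\nabla_{t_y}F.
\]
We integrate these identities along the representations
\[
a_x=t_x-n\int p(y)C(x,y)t_y\dd y,\qquad A=n\int p\,t_x\otimes t_x\dd x-n^2\iint p(x)p(y)C(x,y)t_x\otimes t_y\dd x\dd y,
\]
whose coefficients are bounded in $\|\cdot\|_{2,2}$ for fixed $n$. Since $\nabla_{t_x}=\sum_i\ip{t_x}{\phi_i}\nabla_{\phi_i}$, we obtain the two decompositions with
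\[
-\kappa(x)=\sum_i\ip{\phi_i}{\nabla_{\phi_i}a_x},\qquad\dv A=\sum_i(\nabla_{\phi_i}A)\phi_i,\qquad\dv^2A=\sum_i\ip{\phi_i}{\nabla_{\phi_i}\dv A}.
\]
Inserting \eqref{grad} gives the formula for $\kappa$, and $\dv A=n\int\dot p\tilde c\,a_x\dd x$. The three terms of \eqref{divdiv} come from differentiating $\dot p$, $a_x$ and $\tilde c$, in this order.

By \eqref{diag}, $n\|\tilde c\|_2^2\lesssim1+q$. So \eqref{kernel} gives $n\|\kappa\|_2^2\lesssim1+q$ and $\|\kappa\|_\infty^2\lesssim\eta(1+q)$. Meyer's inequality gives $E|\delta(a_x)|^4\lesssim\eta^2$. Hence $nE\|e\|_2^2\lesssim N+q$ and $nE\|e\|_4^4\lesssim\eta N+\eta(1+q)^2$.
\end{proof}

Next we freeze the intensity. Put $a_{k,x}=P_kJR_{p_k}t_x$ and $e_k(x)=\delta(a_{k,x})$. Given $\mathcal F_k$, the field $e_k$ is centered Gaussian with covariance $\ip{a_{k,x}}{a_{k,y}}$. Likewise, the variable $\delta^2(P_kV_{p_k}P_k)$ below is, given $\mathcal F_k$, a centered Gaussian quadratic form with kernel $P_kV_{p_k}P_k$.

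\begin{lem}\label{freeze}
Fix $\theta\in\Theta$, and let $V_v=J\varphi(G_v)$ for a polynomial $\varphi$ with $\varphi(0)=0$. Then
\begin{gather*}
\lim_k\limsup_nN^{-1}E|\delta^2(V_p)-\delta^2(P_kV_{p_k}P_k)|^2=0,\\
\lim_k\limsup_n\eta^{-1}E\int\big(|e(x)-e_k(x)|^2+\|a_x-a_{k,x}\|^2\big)\dd x=0.
\end{gather*}
\end{lem}

\begin{proof}
The family $N^{-1/2}V_p$ is regular by Lemma \ref{basic}(d). Hence \eqref{regular} and Meyer's inequality allow us to replace $V_p$ by $V_{p_k}$, and $a_x$ by $JR_{p_k}t_x$. We may drop $\kappa$, because $\|\kappa\|_2^2=o(\eta)$ by \eqref{moments}.

It remains to insert $P_k$. The operator $V_{p_k}-P_kV_{p_k}P_k$ and its directional derivatives have rank at most $2k$. So Lemma \ref{basic}(d) and \eqref{copies} give $\|V_{p_k}-P_kV_{p_k}P_k\|_{2,2}^2\lesssim k=o(N)$. Similarly, Lemma \ref{basic}(b)--(c) with $u=J\phi_1,\dots,J\phi_k$ gives $\int\|(I-P_k)JR_{p_k}t_x\|_{1,2}^2\dd x\lesssim k/n=o(\eta)$.
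\end{proof}

\subsubsection{Proof of Proposition \ref{step2}}

By \eqref{regular} and Meyer's inequality, $E|\delta^2(A)|^2\lesssim N$. By \eqref{dual} and \eqref{diag}, $\|\dv A\|^2\lesssim n\|\tilde c\|_2^2\lesssim1+q$. The Fr\'echet derivative of $\dv A$ with respect to $X$ obeys the same bound. Indeed, differentiation replaces either $\dot p$ by another bounded function, or one of the two occurrences of $R$ by an operator that is bounded in $\tn\cdot$. Therefore $E|\delta(\dv A)|^2\lesssim1+q=o(r^2)$.

We turn to \eqref{divdiv}. Lemma \ref{range}(b) gives
\begin{equation}\label{split}
\tilde C(x,y)=jC(x,y)+\sum_le^{\mathrm il\cdot x}b_l(y),\qquad b_l(y)=\ip{u_l}{Rt_y},
\end{equation}
and $\sqrt n\|b_l\|_2\lesssim\|u_l\|$ by Lemma \ref{basic}(c). We insert this into \eqref{divdiv} and use \eqref{kernel}.

A term containing $b_l$ and $b_{l'}$ has the form $n\int FF'\dd x$ or $n\int F\,\mathcal CF'\dd x$ with $|F|\lesssim|b_l|$ and $|F'|\lesssim|b_{l'}|$. It is thus $\lesssim\|u_l\|\|u_{l'}\|$. A term containing a single $b_l$ is $\lesssim n\eta\|b_l\|_2\lesssim\sqrt q\|u_l\|$; for the double integral this uses $n\int|C(x,y)|^2\dd x\lesssim\eta$. Putting $c_n(x)=C(x,x)/\eta$, we obtain
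\[
\dv^2A=qj^2(\mathbb I_1-\mathbb I_2-\mathbb I_3)+O(1+\sqrt q),
\]
where
\[
\mathbb I_1=\int p(\psi_2+\psi_1^2)c_n^2\dd x,\qquad\mathbb I_2=\int\dot pc_n\,\mathcal C(\dot pc_n)\dd x,\qquad\mathbb I_3=\frac n{\eta^2}\iint\dot p(x)\dot p(y)C(x,y)^3\dd y\dd x.
\]
These three quantities are bounded on $U$ by \eqref{kernel}.

Now fix $\theta\in\Theta$ and a path of $X$. By Lemma \ref{local}(a), $c_n\to c:=g(0)\rho^\gamma p^{\gamma-1}$ boundedly and almost everywhere. With Lemma \ref{local}(b) this gives $\mathbb I_2\to\int p\psi_1^2c^2\dd x$, so that
\[
\mathbb I_1-\mathbb I_2\to g(0)^2\rho^{2\gamma}\int p^{2\gamma-1}\psi_2\dd x.
\]
For interior $x$, Lemma \ref{local}(a) also gives
\[
\frac n{\eta^2}\int\dot p(y)C(x,y)^3\dd y=\frac{n\lambda^{3d}}{\eta^2\{np(x)\}^3}\int\dot p(y)g(\lambda(y-x))^3\dd y+o(1)\to\Phi\rho^{2\gamma}p(x)^{2\gamma-3}\dot p(x).
\]
The left side is bounded, so $\mathbb I_3\to\Phi\rho^{2\gamma}\int p^{2\gamma-1}\psi_1^2\dd x$. Thus $j^2(\mathbb I_1-\mathbb I_2-\mathbb I_3)\to j^{2-2\gamma}\fb$, and Lemma \ref{ibp} completes the proof.\hfill$\Box$

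\subsubsection{Proof of Proposition \ref{step1}}

The resolvent identity gives $A_\Pi-A=JR\Delta RJ-JR\Delta R_\Pi\Delta RJ$. With $z(x,y)=e(x)e(y)-\ip{a_x}{a_y}$, it follows that
\begin{align*}
Z(A_\Pi)-Z(A)&=\int z(x,x)\tP(\dd x)-\iint C(x,y)z(x,y)\tP(\dd x)\tP(\dd y)\\
&\quad-\iint\ip{t_x}{(R_\Pi-R)t_y}z(x,y)\tP(\dd x)\tP(\dd y)=:\mathbb J_1-\mathbb J_2-\mathbb J_3.
\end{align*}
Given $X$, the functions $z$ and $C$ are deterministic and $\tP$ is a compensated Poisson measure. Also, $|z(x,y)|^2\lesssim|e(x)|^4+|e(y)|^4+\eta^2$. So \eqref{moments} yields $E|\mathbb J_1|^2\lesssim\eta r^2$, and $\mathbb J_1=\bo(r)$.

Next put $\omega=\int e(x)t_x\tP(\dd x)$ and $\omega_i=\int\ip{a_x}{\phi_i}t_x\tP(\dd x)$. Then
\[
|\mathbb J_3|\le\tn{R_\Pi-R}\Big(\|\omega\|_-^2+\sum_i\|\omega_i\|_-^2\Big),
\]
and
\begin{equation}\label{omega}
E\Big[\|\omega\|_-^2+\sum_i\|\omega_i\|_-^2\Big]\lesssim\eta\,nE\int(|e(x)|^2+\|a_x\|^2)\dd x\lesssim q.
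\end{equation}
Hence $\mathbb J_3=\bo(q)$ by Lemma \ref{sites}(a).

Separating the diagonal, we write $\mathbb J_2$ as the sum of the double Wiener--It\^o integral of $Cz$, the integral $\int C(x,x)z(x,x)\dd\tP$, and
\[
\mathbb J_4=n\int p(x)C(x,x)\{e(x)^2-\ip{a_x}{a_x}\}\dd x.
\]
By the isometry for Poisson integrals \citep[Chapter 12]{LP} and \eqref{kernel}, the first two have second moments $\lesssim\eta\,n(E\|e\|_4^4+\eta^2)\lesssim\eta^2r^2$. Moreover $E|\mathbb J_4|\lesssim q$. It remains to show that $\mathbb J_4=o_p(q)$ for fixed $\theta\in\Theta$.

Define $\mathbb J_{4,k}$ by substituting $p_k,C_{p_k},e_k,a_{k,x}$ for $p,C,e,a_x$. By Lemma \ref{basic}, $|pC(x,x)-p_kC_{p_k}(x,x)|\lesssim\eta\|X-X_k\|_\infty$. Together with Lemma \ref{freeze}, \eqref{moments} and the Schwarz inequality, this gives
\[
\lim_k\limsup_nP(|\mathbb J_4-\mathbb J_{4,k}|>\varepsilon q)=0\qquad\text{for every }\varepsilon>0.
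\]
Given $\mathcal F_k$, the variable $\mathbb J_{4,k}$ is a centered Gaussian quadratic form with kernel $P_kJR_{p_k}B_wR_{p_k}JP_k$, where $\|w\|_\infty\lesssim\eta$. By Lemma \ref{basic}(d) its standard deviation is $\lesssim\eta\sqrt N=o(q)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{mainthm}}

In this subsection $G=G_\Pi$. Put $Su=(\ip{t_{x_i}}u)_{i\le M_n}$ and $\bX=(X(x_i))_{i\le M_n}$. Then $B_\Pi=S^*S$, $\Gamma=I+SJ^{-1}S^*$ and $\one=Su_\chi$. Consequently $H=SR_\Pi S^*$, $\tr H^l=\tr G^l$, $S^*\Gamma^{-1}S=A_\Pi$ and
\begin{equation}\label{link}
\bX^*\Gamma^{-1}\bX=\tr A_\Pi+Z(A_\Pi)=Nj^{1-\gamma}\Lambda+o_p(N),\qquad\theta\in\Theta.
\end{equation}
The last equality uses Lemmas \ref{range}(a) and \ref{sites}(b) and Propositions \ref{step1}--\ref{step2}. Define
\[
\Xi(\theta)=Z(A_\Pi)+2\epsilon^*\Gamma^{-1}\bX-(\epsilon^*H\epsilon-\tr H).
\]

\begin{lem}\label{expansion}
We have $\Xi=\bO(r)$ and $\Xi(\theta_0)=q\fb+O_p(\sqrt N)+o_p(q)$. Moreover, uniformly in $\mu\in\mathcal M$,
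\begin{equation}\label{Qexp}
Q(\theta,\mu)=|\epsilon|^2+(j-1)\tr G+\Xi(\rho,\alpha_0)+\bo(r).
\end{equation}
\end{lem}

\begin{proof}
On $U$ we have $\operatorname{Re}\Gamma_\theta\gtrsim\Gamma_{\theta_0}\ge I$. Hence $\|\Gamma_{\theta_0}^{1/2}\Gamma_\theta^{-1}\Gamma_{\theta_0}^{1/2}\|\lesssim1$, and for real vectors $y,y'$,
\begin{equation}\label{sector}
|y^*\Gamma_\theta^{-1}y'|^2\lesssim(y^*\Gamma_{\theta_0}^{-1}y)(y'^*\Gamma_{\theta_0}^{-1}y'),\qquad|\Gamma_\theta^{-1}y|^2\lesssim y^*\Gamma_{\theta_0}^{-1}y.
\end{equation}
Thus $\sup_U|\Gamma^{-1}\bX|^2=O_p(N)$ by \eqref{link}. Also $\|H\|\lesssim1$, and the trace norm of $H$ is at most $\tn{R_\Pi}\sum_i\|t_{x_i}\|_-^2$, so $\sup_U\|H\|_\HS^2=O_p(N)$. Conditioning on $(X,\Pi)$, we see that the last two terms of $\Xi$ are $\bO(\sqrt N)$. Propositions \ref{step1}--\ref{step2} now give the first two claims.

For \eqref{Qexp} we start from the identity
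\[
Q=|\epsilon|^2+\tr[(J-I)G]+\Xi(\theta)-2\mu\one^*\Gamma^{-1}Y+\mu^2\one^*\Gamma^{-1}\one.
\]
By Lemma \ref{range}(a) we may replace $J$ by $j$ in the trace. We treat the range and the mean in turn.

\textit{The range.} We must show that $\Xi(\rho,\alpha)-\Xi(\rho,\alpha_0)=o_p(r)$ for fixed $\theta\in\Theta$. As in \citet{KS}, we use monotonicity in $\alpha$. Write $[F]=F(\rho,\alpha)-F(\rho,\alpha_0)$. Since $[J]$ is semi-definite, so are $[\Gamma^{-1}]=-[H]$ and $[A_v]$, and these have bounded norms. The limits in \eqref{link} and Lemma \ref{sites}(b) do not depend on $\alpha$. With Lemma \ref{range}(a) we therefore get
\[
|[H]\bX|^2\lesssim|\bX^*[H]\bX|=o_p(N),\quad\|[H]\|_\HS^2\lesssim|\tr[H]|=o_p(N),\quad\|[A_v]\|_\HS^2\lesssim|\tr[A_v]|=o(N).
\]
The first two bounds handle the terms containing $\epsilon$. The third, with $v=p_k$, and Lemma \ref{freeze} give $[\delta^2(A_p)]=o_p(\sqrt N)$. So $[Z(A_\Pi)]=o_p(r)$ by Propositions \ref{step1}--\ref{step2}.

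\textit{The mean.} For real $u\in\mathcal H$ we have $(Su)^*\Gamma_{\theta_0}^{-1}Su\le\|u\|^2$. By \eqref{sector}, $\one^*\Gamma^{-1}\one\lesssim1$, and $(Su)^*\Gamma^{-1}Y=\bO(\sqrt N)$ uniformly over fixed $u$ with $\|u\|\le1$. It thus suffices to show, for fixed $\theta\in\Theta$, that $(Su)^*\Gamma^{-1}Y=o_p(\sqrt N)$ for all $u$ in a set with dense span. If $P_Du=0$, then $Su=0$. If $u=J^{-1}t(w)$, the quantity equals $\int w(X+\mathcal E_{\theta,0})\dd x$. This is $O_p(1)$ by Theorem \ref{krigthm}(a), whose proof does not use the present lemma. A real vector $u'$ orthogonal to both families satisfies $u'=P_Du'$ and $P_DJ^{-1}u'=0$. Then $\ip{u'}{J^{-1}u'}=0$, so $u'=0$.
\end{proof}

\begin{lem}\label{clt}
Let $\mathcal D=c_1\partial+c_2\partial^2$ and $\varphi(x)=-c_1x+c_2(2x^2-x)$, where $c_1,c_2\in\mathbb R$. Then
\[
\mathcal D\Xi(\theta_0)=\sqrt N\xi_n+q\fb\{-2(1-\gamma)c_1+4(1-\gamma)^2c_2\}+o_p(r),
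\]
where $\big(\xi_n,(|\epsilon|^2-M_n)/\sqrt{2M_n}\big)\to^{d_s}\big(\sqrt{2\Lambda h(\varphi^2)}\,\zeta_1,\zeta_2\big)$.
\end{lem}

\begin{proof}
We use the following fact, which is proved by diagonalizing and expanding the characteristic function. Consider a centered quadratic form with symmetric kernel $V_n$ plus a linear form with coefficients $y_n$, both in the same independent standard normal variables. If $\|V_n\|\to0$ and $2\|V_n\|_\HS^2+|y_n|^2\to\sigma^2$, the sum converges in law to $\mathbf N(0,\sigma^2)$.

At $\theta_0$, \eqref{algebra} gives $\mathcal DA_\pi=G_\pi\varphi(G_\pi)$. Similarly $\partial H=H-H^2$ gives $\mathcal D\Gamma^{-1}=V:=\varphi(H)(I-H)$. Differentiating the relations in Propositions \ref{step1}--\ref{step2}, we obtain the stated expansion with $\xi_n=\xi_n'+\xi_n''$, where
\[
\xi_n'=N^{-1/2}\delta^2(G_p\varphi(G_p)),\qquad\xi_n''=N^{-1/2}(2\epsilon^*V\bX+\epsilon^*V\epsilon-\tr V).
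\]

The kernel $P_kG_{p_k}\varphi(G_{p_k})P_k$ has bounded norm. By Lemma \ref{sites}(b), its squared Hilbert--Schmidt norm is $N\Lambda(p_k)h(x^2\varphi^2)+o(N)$. We apply the fact conditionally on $\mathcal F_k$, and then let $k\to\infty$ using Lemma \ref{freeze}. This gives
\[
E[Fe^{\mathrm it\xi_n'}]\to E[F\exp\{-t^2\Lambda h(x^2\varphi^2)\}]
\]
for bounded $F$ measurable with respect to some $\mathcal F_l$, and hence for all bounded $\sigma(W)$-measurable $F$.

Now condition on $(W,\Pi)$. We have $|V\bX|^2=\tr V'+Z(V')$, where $V'=S^*V^2S=G(I-G)\varphi(G)^2$. Since $\partial(JG^l)=(l-1)JG^l-lJG^{l+1}$, the operator $V'$ is a linear combination of $A_\Pi$ and its derivatives at $\theta_0$. So $Z(V')=O_p(r)=o_p(N)$. The conditional variance of $\xi_n''$ therefore tends in probability to
\[
2\Lambda h\big(\{2x(1-x)+(1-x)^2\}\varphi^2\big)=2\Lambda h\big((1-x^2)\varphi^2\big).
\]
Its conditional covariance with $(|\epsilon|^2-M_n)/\sqrt{2M_n}$ is $2\tr V/\sqrt{2NM_n}\to^p0$. We apply the fact to the linear combinations of these two variables. As $\xi_n'$ is $\sigma(W)$-measurable, the lemma follows.
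\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{mainthm}]
Minimizing over $\tau$ gives $\hat\tau=Q(\hat\theta,\hat\mu)/M_n$, and $(\hat\theta,\hat\mu)$ minimizes $\mathcal L=M_n\log Q+\log\det\Gamma$. We have $\partial\log\det\Gamma=\tr G$ and $M_n/n\to^p\int p\,\dd x$. By \eqref{Qexp} and \eqref{algebra}, uniformly on $\Theta\times\mathcal M$,
\begin{align}
\partial Q&=-\tr G+(1-j)\tr G^2+\partial\Xi(\rho,\alpha_0)+o_p(r),\label{dQ}\\
Q/M_n-1&=O_p(n^{-1/2})+(j-1)O_p(\eta)+O_p(r/n).\nonumber
\end{align}
Since $N/\sqrt n=o(r)$, Lemma \ref{sites}(b) yields
\[
\frac Q{M_n}\partial\mathcal L=N(1-j)\{(1-\gamma)j^{-\gamma}\Lambda+o_p(1)\}+\partial\Xi(\rho,\alpha_0)+o_p(r),
\]
again uniformly. The last two terms are $O_p(r)=o_p(N)$. So, with probability tending to one, $\partial\mathcal L$ has the sign of $\rho-\rho_0$ outside any given neighborhood of $\rho_0$. Hence $\hat\rho\to^p\rho_0$, and Lemma \ref{sites}(b) gives the limit of $\tr\hat H^2$.

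By \ref{A2}, $\partial\mathcal L$ vanishes at the estimator with probability tending to one. Since $\partial^2\Xi=O_p(r)$ uniformly, we obtain
\begin{equation}\label{linear}
N(1-\gamma)\Lambda\,(1-\rho_0/\hat\rho)=-\partial\Xi(\theta_0)+o_p(r)=\sqrt N\xi_n+2(1-\gamma)q\fb+o_p(r).
\end{equation}
Here $\xi_n$ is given by Lemma \ref{clt} with $\varphi(x)=x$, so its limiting variance is $2(1-\gamma)\Lambda$. Inserting \eqref{linear} into \eqref{Qexp} gives
\[
M_n(\hat\tau-1)=|\epsilon|^2-M_n-2q\fb+q\fb+O_p(\sqrt N)+o_p(q).
\]
In particular $\hat\tau-1=o_p(r/N)$, so $\hat m/m_0-1=1-\rho_0/\hat\rho+o_p(r/N)$.

Finally, $q/\sqrt N=n^{3\gamma/2-1}$ tends to $0$, equals $1$, or tends to $\infty$ according as $\nu$ is larger than, equal to, or smaller than $d/4$. The same holds for $q/\sqrt n=n^{2\gamma-3/2}$ with $d/6$ in place of $d/4$. Lemma \ref{clt} completes the proof.
\end{proof}

\subsection{Proofs of the results from Section \ref{kriging}}

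\subsubsection{Proof of Theorem \ref{krigthm}}

We have $\mathbf k(x)=SJ^{-1}t_x$, $J^{-1}S^*\Gamma^{-1}=R_\Pi S^*$ and $t_x-B_\Pi R_\Pi t_x=a_x-JR\Delta R_\Pi t_x$. With $\omega$ as in \eqref{omega}, it follows that
\begin{equation}\label{error}
\mathcal E_{\theta,\mu}(x)=\ip{R_\Pi t_x}{S^*\epsilon+\omega+\mu Ju_\chi}-e(x).
\end{equation}

(a) Put $u=t(w)$. By \eqref{error} and Lemma \ref{ibp},
\[
\int w\,\mathcal E_{\theta,\mu}\dd x=\ip{R_\Pi u}{S^*\epsilon}+\ip{R_\Pi u}\omega+\mu\ip{R_\Pi u}{Ju_\chi}-\delta(JRu)+\int\dot p\tilde c\,\mathcal Cw\,\dd x=:\sum_{i=1}^5\mathbb K_i.
\]
By \eqref{dual} and Lemmas \ref{local}(b) and \ref{sites}(a),
\begin{equation}\label{small}
\|(R_\Pi-R)u\|_+=o_p(n^{-1/2}),\qquad\|R_\Pi u\|=o_p(n^{-1/2}).
\end{equation}
Thus $\mathbb K_3=o_p(n^{-1/2})$. Given $(X,\Pi)$, the variable $\sqrt n\mathbb K_1$ is centered normal with variance
\[
n\ip{R_\Pi u}{B_\Pi R_\Pi u}=n\ip{Ru}{B_pRu}+o_p(1)=\int p(\mathcal Cw)^2\dd x+o_p(1)\to^p\int\frac{w^2}p\dd x.
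\]

By \eqref{omega} and \eqref{small}, $\mathbb K_2=\ip{Ru}\omega+o_p(\eta)$. Given $X$, the variable $\ip{Ru}\omega$ is centered. By \eqref{kernel} and \eqref{moments}, its conditional variance is
\[
n^{-1}\int p(\mathcal Cw)^2e^2\dd x\lesssim n^{-1}\|\mathcal Cw\|_\infty\|\mathcal Cw\|_2\|e\|_4^2=O_p(\eta r/n)=o_p(\eta^2).
\]
So $\mathbb K_2=o_p(\eta)$.

The derivative of $\sqrt nJRu$ with respect to $X$ in the direction $X'$ is $-\sqrt nJRt(\dot pX'\mathcal Cw)$. Both this derivative and $\sqrt nJRu$ tend to 0 pathwise by Lemma \ref{local}(b), and their norms are at most a constant times $1+\|X'\|_\infty$. By \eqref{copies}, dominated convergence and Meyer's inequality, $\mathbb K_4=o_p(n^{-1/2})$.

Finally, \eqref{split} gives
\[
\mathbb K_5=j\int\dot p(x)C(x,x)\,\mathcal Cw(x)\dd x+\sum_l\ip{u_l}{Rt(e^{\mathrm il\cdot x}\dot p\,\mathcal Cw)}.
\]
Each summand is $o(n^{-1/2})$ by Lemma \ref{local}(b), and is $\lesssim n^{-1/2}\|u_l\|\|w\|_2$. Lemma \ref{local} therefore yields
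\[
\mathbb K_5=\eta\,\rho_0\rho^{\gamma-1}g(0)\int w\psi_1p^{\gamma-1}\dd x+o(\eta+n^{-1/2}).
\]
Since $\sqrt n\eta=n^{\gamma-1/2}$, and $\gamma-1/2$ has the sign of $d/2-\nu$, the claim follows.

(b) Let $\theta=\theta_0$ and $\mu=0$, so that $\sigma_n^2(x)=\ip{t_x}{R_\Pi t_x}$. For $v\in\mathcal V$ and interior $x$, put $c_v(x)=g(0)\rho_0^\gamma v(x)^{\gamma-1}$. The convergence of $C_v(x,x)/\eta$ in Lemma \ref{local}(a) may be differentiated in $\rho$, because these functions are holomorphic and bounded on $U$. By \eqref{algebra} we get
\[
C_v(x,x)/\eta\to c_v(x),\qquad\|R_vt_x\|^2/\eta\to\gamma c_v(x).
\]
By Lemma \ref{sites}(a), the same limits with $v=p$ hold in probability for $R_\Pi$.

Given $(W,\Pi,\mathbf x)$, the variable $\ip{R_\Pi t_{\mathbf x}}{S^*\epsilon}/\sigma_n(\mathbf x)$ is centered normal with variance $1-\|R_\Pi t_{\mathbf x}\|^2/\sigma_n^2(\mathbf x)\to^p1-\gamma$. The term of \eqref{error} containing $\omega$ is negligible, because $\int\ip{R_\Pi t_x}\omega^2\dd x=O_p(q/n)=o_p(\eta)$ by Lemma \ref{basic}(c) and \eqref{omega}.

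By Lemma \ref{freeze}, $e(\mathbf x)/\sigma_n(\mathbf x)$ is approximated in probability by $e_k(\mathbf x)/\{\eta c_{p_k}(\mathbf x)\}^{1/2}$ as $n\to\infty$ and then $k\to\infty$. Given $(\mathcal F_k,\mathbf x)$, the latter is centered normal. Its conditional variance tends in probability to $\gamma$, since $\int\|(I-P_k)R_{p_k}t_x\|^2\dd x\lesssim k/n$. So $e(\mathbf x)/\sigma_n(\mathbf x)$ converges in law to $\mathbf N(0,\gamma)$. It is measurable with respect to $(W,\Pi,\mathbf x)$, so the two variances add up to 1.\hfill$\Box$

\subsubsection{Proof of Proposition \ref{correction}}

(a) Here $r\le2\sqrt N$. Differentiating \eqref{Qexp} twice gives, uniformly,
\[
\partial^2Q=\tr(2G^2-G)-(1-j)\tr(2G^3-G^2)+\partial^2\Xi(\rho,\alpha_0)+o_p(r).
\]
The statistic $\mathcal T_n$ is the value of $\tau^{-1}\partial^2Q-\tr(2G^2-G)$ at the estimator. We have $\hat\tau-1=o_p(r/N)$ and $h(2x^3-x^2)=(1-\gamma)^2$. So \eqref{linear} yields $\mathcal T_n=(1-\gamma)\partial\Xi(\theta_0)+\partial^2\Xi(\theta_0)+o_p(r)$, and hence
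\[
N(1-\gamma)\Lambda\,(\tilde m/m_0-1)=\mathcal D\Xi(\theta_0)+o_p(r),\qquad\mathcal D=-2\partial-(1-\gamma)^{-1}\partial^2.
\]
For this $\mathcal D$ the bias term in Lemma \ref{clt} vanishes, and $\varphi=x-\varphi_1/(1-\gamma)$ with $\varphi_1=2x^2-(2-\gamma)x$. The definition of $h$ gives $h(x\varphi_1)=0$ and $h(\varphi_1^2)=h(x^2)\gamma(2-\gamma)/3$. Therefore
\[
\frac{h(\varphi^2)}{h(x^2)}=1+\frac{\gamma(2-\gamma)}{3(1-\gamma)^2},
\]
and the claim follows from the stable convergence in Lemma \ref{clt}.

(b) We use the decomposition in the proof of Theorem \ref{krigthm}(a). Now $\eta\le n^{-1/2}$, and the leading terms of $\mathbb K_5$ cancel by the choice of $c_1,c_2$. The resolvent identity and \eqref{small} give
\[
\|\{R_\Pi(\theta_1)-R_\Pi(\theta_2)\}u\|_+\lesssim\tn{R_\Pi(\theta_1)}\,\|R_\Pi(\theta_2)u\|=o_p(n^{-1/2}).
\]
Moreover $|Su'|^2\lesssim(1+\ell_n)\|u'\|_+^2$ for all $u'\in\mathcal H$. So the terms $\mathbb K_1$ for $\theta_1$ and $\theta_2$ differ by $o_p(n^{-1/2})$. As $c_1+c_2=1$, the proof is complete.\hfill$\Box$

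\end{document}
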